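\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[subsection]{Definition}
\newtheorem{ex}[subsection]{Example}

\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frl}{\mathfrak{l}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\fru}{\mathfrak{u}}
\newcommand{\frgl}{\mathfrak{gl}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Orb}{\mathit{Orb}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Singular BGG complexes for type A]{A direct construction of singular BGG complexes for type A}
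\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Pand\v zi\'c and Sou\v cek on BGG resolutions in singular infinitesimal character over Grassmannians. All the resolutions with a given order of singularity are translates of one explicit first order complex.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

By the work of Bernstein, Gelfand and Gelfand \cite{BGG} and of Lepowsky \cite{L}, a finite-dimensional simple module over a semisimple Lie algebra has a resolution by sums of generalized Verma modules. Dually, one gets a complex of invariant differential operators on a flag manifold \cite{CSS}. Pand\v zi\'c and Sou\v cek \cite{PS} constructed such complexes on Grassmannians in singular infinitesimal character. They apply the Penrose transform to a relative BGG resolution, assemble the higher differentials of a spectral sequence into a single differential, and deduce exactness from a vanishing theorem for coherent sheaves on the twistor space. Mr{\dj}en \cite{M} carried their method over to type C.

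The purpose of this paper is to derive their theorem from classical facts: the formulas of Cauchy and Pieri, Harish-Chandra's description of infinitesimal characters, and Kostant's theorem on the cohomology of finite-dimensional modules. No spectral sequence or sheaf cohomology appears, and the regular BGG resolution is not assumed. The proof also gives exactness at the level of sheaves, which is announced but not proved in \cite{PS}.

On the algebraic side, the resolutions can be obtained by transporting Lepowsky's resolution through the Enright--Shelton equivalence \cite{ES} between a singular block and a regular block of smaller rank; see \cite{EH,BH}. That equivalence is a substantial theorem. Its later proofs go through Koszul duality \cite{R} or Khovanov's diagram algebra \cite{BS}. For singular blocks of the full category $\cO$, Mazorchuk and Mr{\dj}en \cite{MM} construct complexes by translation from the regular block, and decide their exactness using Kazhdan--Lusztig theory. We use none of these results.

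We now state the theorem. Let $G=SL(n,\bbC)$, $1\le k\le n/2$ and $m=n-k$. Let $P$ be the subgroup of block upper triangular matrices with diagonal blocks of sizes $k$ and $m$, and let $L$ be its block diagonal subgroup. The Lie algebras are $\frg=\fru^-\oplus\frl\oplus\fru$ and $\frp=\frl\oplus\fru$. We identify the big cell of $G/P=G(k,n)$ with the space $\fru^-$ of $m\times k$ matrices $x=(x_{ji})$. For $0<R\le\infty$ let $U_R$ be the Euclidean ball $|x|<R$, so that $U_\infty$ is the whole cell.

Put $\rho=(n-1,\dots,1,0)$. Suppose that $\nu=(\nu_1,\dots,\nu_k\,|\,\nu_{k+1},\dots,\nu_n)\in\bbZ^n$ is \emph{admissible}, i.e., strictly decreasing on each side of the bar. Let $F_{\nu-\rho}$ be the irreducible $P$-module with lowest weight $-\nu+\rho$, and let $\cO(\nu)=\cO_\frp(F_{\nu-\rho})$ be the sheaf of holomorphic sections of $G\times_PF_{\nu-\rho}$.

Let $\mu\in\bbZ^n$ be a dominant weight in which $l\le k$ values occur twice and all other values occur once. Its singularity set is $S=\{i:\mu_i=\mu_{i+1}\}$. We set
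\[
a=k-l,\qquad b=m-l,
\]
and denote the non-repeated values by $c_1>\dots>c_{a+b}$. Let $\Orb$ be the set of admissible rearrangements of $\mu$. Deleting the repeated values from $\nu\in\Orb$ leaves a permutation of $(c_1,\dots,c_{a+b})$, whose length we denote by $\ell(\nu)$. We write $\nu\to\sigma$ if $\sigma$ is obtained from $\nu$ by moving some $c_r$ from the left of the bar to the right, and $c_{r+1}$ from the right to the left. These arrows raise the length by one, and they lead from the unique element $\nu_0$ of length zero to every element of $\Orb$.

\begin{thm}
\label{main}
Let
\[
C_s=\bigoplus_{\nu\in\Orb,\ \ell(\nu)=s}\cO(\nu),\qquad s=0,\dots,(k-l)(n-k-l).
\]
There is a complex of invariant differential operators $D_s:C_s\to C_{s+1}$, ending in $C_{ab+1}=0$, with the following properties.
\begin{enumerate}
\item The complex of sections over the big cell, or over any ball $U_R$, is exact in positive degrees. So is the complex of sheaves on $G/P$.
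\item The polynomial sections in $\ker D_0$ form the irreducible $\frg$-module with lowest weight $-\nu_0+\rho$. They are dense in the kernel of $D_0$ on the big cell.
\item The component $\cO(\nu)\to\cO(\sigma)$ of $D_s$ is nonzero if and only if $\nu\to\sigma$. If this arrow exchanges $c_r$ and $c_{r+1}$, the component has order $c_r-c_{r+1}$.
\end{enumerate}
\end{thm}

In \cite{PS} the lowest weight of the resolved module $\ker D_0$ is written as $-\mu+\rho$. There $\mu$ must be read as its conjugate $\nu_0$, because a section of $C_0$ killed by $\fru^-$ is a constant with value in $F_{\nu_0-\rho}$.

Part (3) shows how the orders depend on $\mu$ and on $S$. Let $l<k$, so that there is at least one operator. If the distinct values of $\mu$ are consecutive integers, then the order $c_a-c_{a+1}$ of $D_0$ takes each of the values $1,\dots,l+1$ as $S$ varies. For fixed $S$, it grows with the gaps in $\mu$.

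The proof has two steps. We first treat the single weight
\begin{equation}
\label{mu0}
\mu^\circ=(n-l-1,\,n-l-1,\,\dots,\,n-2l,\,n-2l,\ n-2l-1,\dots,1,0),
\end{equation}
in which the repeated values are the $l$ largest ones. For this weight the differential is the exterior derivative, with the matrix $dx$ replaced by a product of two matrices. We then move the values of $\mu^\circ$ to arbitrary positions by translation functors which keep $l$ fixed. Such a functor turns each $\cO(\nu)$ into exactly one sheaf of the same kind. So nothing has to be cancelled, and the operators of higher order need no separate construction.

Several ingredients have been used before. The choice of $\mu^\circ$ is suggested by the example $(55443210)$ in \cite{PS}, where all direct images lie in degree zero. The symbol of our first order complex is a rectangular Schur complex \cite{ABW}; for linear resolutions of this type see also \cite[\S2.6]{S}. Testing the invariance of a first order operator by Casimir eigenvalues goes back to Fegan \cite{F}, and Kostant's theorem has been combined with Howe duality in, e.g., \cite{CKW}. Translation functors are due to Jantzen \cite{J} and Zuckerman \cite{Z}. The ones we use are familiar from the categorical $\mathfrak{sl}_2$-actions of \cite{CR,BS}, where they give equivalences between extremal weight spaces. We prove what we need about them.

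The complex for $\mu^\circ$ is defined in Section \ref{sec:def}, and its exactness is proved in Section \ref{sec:exact}. Section \ref{sec:transl} passes to general $\mu$ and completes the proof.

\section{Definition of the first order complex}
\label{sec:def}

From now on we take $G=GL(n,\bbC)$ and enlarge $P$ and $L$ accordingly. The theorem for $SL(n,\bbC)$ follows by restriction, since the center acts by scalars.

We begin with standard facts about homogeneous bundles. Sections of $\cO(\nu)$ over the big cell are functions of $x$ with values in $F_{\nu-\rho}$, and the matrix units in $\fru^-$ act as $-\partial/\partial x_{ji}$. The polynomial sections form a $\frg$-module $\cP(\nu)=\bbC[x]\otimes F_{\nu-\rho}$. The element $H=\operatorname{diag}(1,\dots,1\,|\,0,\dots,0)$ acts on its part of degree $d$ by the scalar
\begin{equation}
\label{H}
d-\sum_{i\le k}(\nu_i-\rho_i).
\end{equation}
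So the polynomial sections are the $H$-finite ones, submodules of $\cP(\nu)$ are graded, and $\fru$ raises the degree by one.

The module $\cP(\nu)$ is the graded dual of the generalized Verma module with highest weight $\nu-\rho$. This has two consequences. First, if $H$ acts semisimply on a $\frg$-module $X$, then evaluation at $x=0$ gives the Frobenius reciprocity
\begin{equation}
\label{frob}
\Hom_\frg(X,\cP(\nu))\cong\Hom_\frp(X,F_{\nu-\rho}).
\end{equation}
Second, the center $Z(\frg)$ of the enveloping algebra $\cU(\frg)$ acts on $\cO(\nu)$ by a character $\chi_\nu$. By Harish-Chandra's theorem, $\chi_\nu=\chi_\sigma$ if and only if $\sigma$ is a rearrangement of $\nu$. We write $\chi_\mu$ for the character common to all $\nu\in\Orb$.

The following properties will be checked for $\mu^\circ$ and then transported.

\begin{df}
The weight $\mu$ is \emph{good} if there is a complex of invariant differential operators $D_s:C_s\to C_{s+1}$ such that:
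\begin{enumerate}
\item[(G1)] its sections over every $U_R$ form a complex exact in positive degrees;
\item[(G2)] $K=\cP(\nu_0)\cap\ker D_0$ satisfies $\Hom_\frg(K,\cP(\nu))=0$ for $\nu\in\Orb\setminus\{\nu_0\}$;
\item[(G3)] its component $\cO(\nu)\to\cO(\sigma)$ is nonzero if and only if $\nu\to\sigma$.
\end{enumerate}
\end{df}

If $l=k$, then $\Orb=\{\nu_0\}$ and these conditions are empty. Until the end of Section \ref{sec:exact} we therefore assume that $a\ge1$, and we take $\mu=\mu^\circ$.

Let $E=\bbC^k$ and $M=(\bbC^m)^*$. Then $L=GL(E)\times GL(M)$, and the coordinates $x_{ji}$ form a basis of $E\otimes M$. Let $A$ be an auxiliary space of dimension $a$. We introduce an $a\times k$ matrix $y=(y_{pi})$ of commuting variables, forming a basis of $E\otimes A$, and an $m\times a$ matrix $\xi=(\xi_{jp})$ of anticommuting variables, forming a basis of $A^*\otimes M$. On $\bbC[x,y]\otimes\bigwedge[\xi]$ we define
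\begin{equation}
\label{D}
D=\sum_{i,j}\theta_{ji}\frac{\partial}{\partial x_{ji}},\qquad\text{where}\quad \theta_{ji}=\sum_p\xi_{jp}\,y_{pi}.
\end{equation}
The $\theta_{ji}$ anticommute, so $D^2=0$. They transform like the $x_{ji}$, so $D$ commutes with $L\times GL(A)$.

Let $\Phi$ be the subspace of $\bbC[y]\otimes\bigwedge[\xi]$ on which $GL(A)$ acts by $\det^{-l}$, and let $\Phi_s$ be its part of degree $s$ in $y$. The elements of $\Phi_s$ have degree $al+s$ in $\xi$. We make $\Phi$ into a $P$-module by twisting the action of $L$ by $(\det E)^l$ and letting $\fru$ act by zero. Our complex is $(\bbC[x]\otimes\Phi_\bullet,D)$.

\begin{ex}
\label{weyl}
Let $k=m=2$ and $l=1$, so $\mu^\circ=(2210)$. Since $a=1$, we omit the index $p$. The space $\Phi_0$ has basis $\xi_1,\xi_2$, the space $\Phi_1$ has basis $y_1\xi_1\xi_2,\,y_2\xi_1\xi_2$, and
\[
D(f_1\xi_1+f_2\xi_2)=\sum_{i=1}^2\Big(\frac{\partial f_2}{\partial x_{1i}}-\frac{\partial f_1}{\partial x_{2i}}\Big)y_i\xi_1\xi_2 .
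\]
This is the Dirac--Weyl operator $\cO(21|20)\to\cO(20|21)$.
\end{ex}

\begin{lem}
\label{terms}
We have $\Phi_s\cong\bigoplus_{\ell(\nu)=s}F_{\nu-\rho}$, and the components of $D$ satisfy \textup{(G3)}.
\end{lem}

\begin{proof}
Write $\bbS_\la$ for the Schur functor of a partition $\la$, and $\la^t$ for the transpose of $\la$. The Cauchy formulas \cite[\S2.3]{W} read
\[
\Sym(E\otimes A)=\bigoplus_\la\bbS_\la E\otimes\bbS_\la A,\qquad
{\textstyle\bigwedge}(A^*\otimes M)=\bigoplus_\kappa\bbS_\kappa A^*\otimes\bbS_{\kappa^t}M,
\]
where $\la$ and $\kappa$ have at most $a$ rows and $\kappa_1\le m$. By Schur's lemma, $\det^{-l}$ occurs in $\bbS_\la A\otimes\bbS_\kappa A^*$ only for $\kappa=\la+(l^a)$, and then exactly once. Hence $\Phi$ is the direct sum of the modules
\begin{equation}
\label{Phi}
\Phi(\la)=(\det E)^l\otimes\bbS_\la E\otimes\bbS_{(a^l,\la^t)}M\subset\Phi_{|\la|},
\end{equation}
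where $\la$ has at most $a$ rows and at most $b$ columns. We have $\Phi(\la)=F_{\nu(\la)-\rho}$ for
\[
\nu(\la)=\rho+\big((-l)^l,\,-l-\la_a,\dots,-l-\la_1\ \big|\ a^l,\,\la^t_1,\dots,\la^t_b\big),
\]
with exponents denoting repetition.

Both sides of $\nu(\la)$ start with $n-l-1,\dots,n-2l$. The remaining entries are $b-1+i-\la_i$ $(i\le a)$ on the left, and $b-j+\la^t_j$ $(j\le b)$ on the right. So $\nu(\emptyset)=\nu_0$, and adding a box in row $i$ and column $j$ moves $b+i-j$ to the right and $b+i-j-1$ to the left. Conversely, an arrow starting at $\nu(\la)$ lowers one of the entries $b-1+i-\la_i$ by one, keeping them distinct and nonnegative, so it comes from adding a box. It follows that $\la\mapsto\nu(\la)$ is a bijection onto $\Orb$, with $\ell(\nu(\la))=|\la|$, under which adding a box corresponds to an arrow.

By Pieri's formula for $GL(E)$, the component of $D$ from $\Phi(\la)$ to $\Phi(\la^+)$ vanishes unless $\la^+$ is $\la$ with one box added. For the converse, consider
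\[
v_\la=\prod_{j\le l,\ p\le a}\xi_{jp}\ \prod_{(i,j)\in\la}\theta_{l+j,i}\ \in\Phi .
\]
It is nonzero, as one sees by setting $y_{pi}=\delta_{pi}$. A simple raising operator of $\frgl(E)$ replaces a factor $\theta_{l+j,i}$ by $\theta_{l+j,i-1}$, which is already present, so it kills $v_\la$. Thus $v_\la$ is a highest weight vector for $GL(E)$, and its weight shows that $v_\la\in\Phi(\la)$. If $\la^+=\la\cup\{(i,j)\}$, then $D(x_{l+j,i}v_\la)=\pm v_{\la^+}\ne0$.
\end{proof}

\begin{lem}
\label{inv}
$D$ extends to $G$-invariant differential operators $D_s:C_s\to C_{s+1}$.
\end{lem}

\begin{proof}
The operator $D$ commutes with $\frl$ and $\fru^-$. Let $X\in\fru$. Since $[\fru^-,X]\subset\frl$, the commutator $[X,D]$ commutes with all $\partial/\partial x_{ji}$. It also preserves the degree in $x$. So it is a constant matrix $B(X):\Phi_s\to\Phi_{s+1}$.

The Casimir element of $\frg$ is $\Omega=\Omega_0+2\sum Y_{ji}X_{ij}$, where $\Omega_0\in\cU(\frl)$, and $Y_{ji}\in\fru^-$ and $X_{ij}\in\fru$ are the matrix units. By Lemma \ref{terms}, $\Omega$ acts on all of $\bbC[x]\otimes\Phi$ by the single scalar $\chi_\mu(\Omega)$. Therefore
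\[
0=[\Omega,D]=-2\sum_{i,j}B(X_{ij})\frac{\partial}{\partial x_{ji}},
\]
which forces $B=0$. So $D$ commutes with $\frg$.

The map $f\mapsto(Df)(0)$ on $1$-jets at the origin is then $\frp$-equivariant, and hence $P$-equivariant because $P$ is connected. It defines an invariant operator on $G/P$. This operator agrees with $D$ on the big cell, since both commute with $\exp\fru^-$.
\end{proof}

\section{Exactness of the first order complex}
\label{sec:exact}

The auxiliary Lie algebra $\frgl(A\oplus M)$ acts on
\begin{equation}
\label{cauchy}
\bbC[x,y]=\Sym\big(E\otimes(A\oplus M)\big)=\bigoplus_\alpha\bbS_\alpha E\otimes\bbS_\alpha(A\oplus M),
\end{equation}
where $\alpha$ runs over the partitions with at most $k$ rows. The abelian subalgebra $\frn=\Hom(M,A)$ is the nilradical of a standard parabolic subalgebra. It acts by the operators $\sum_iy_{pi}\,\partial/\partial x_{ji}$, and the $\xi_{jp}$ form the dual basis of $\frn^*$. So (\ref{D}) is precisely the Chevalley--Eilenberg differential of $\frn$ with coefficients in (\ref{cauchy}). We can therefore apply the following theorem \cite[Theorems 5.7 and 5.14]{K}.

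\begin{thm}[Kostant]
\label{kostant}
Let $V_\alpha=\bbS_\alpha(A\oplus M)$ and $\delta=(-1,-2,\dots,-a-m)$.
\begin{enumerate}
\item The $GL(A)\times GL(M)$-module $H^\bullet(\frn,V_\alpha)$ has one irreducible summand for each splitting of $\{1,\dots,a+m\}$ into $r_1<\dots<r_a$ and $t_1<\dots<t_m$. This summand lies in degree $\sum_p(r_p-p)$, and its highest weight is
\[
\big((\alpha_{r_p}-r_p+p)_{p\le a}\ \big|\ (\alpha_{t_j}-t_j+a+j)_{j\le m}\big).
\]
\item Give $V_\alpha$ an inner product invariant under the unitary group, and declare the monomials in $\xi$ orthonormal. If $D$ is the differential of $V_\alpha\otimes\bigwedge\frn^*$, then $\Delta=DD^*+D^*D$ acts on the isotypic component of highest weight $\beta$ by $\frac12\big(|\alpha+\delta|^2-|\beta+\delta|^2\big)$.
\end{enumerate}
\end{thm}

The eigenvalues in (2) are integers, since $\alpha$ and $\beta$ are integral and have the same sum of coordinates.

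\begin{lem}
\label{poly}
The complex $\bbC[x]\otimes\Phi_\bullet$ is exact in positive degrees, and \textup{(G2)} holds.
\end{lem}

\begin{proof}
Its cohomology is the part of $H^\bullet(\frn,\bbC[x,y])$ on which $GL(A)$ acts by $\det^{-l}$. A summand in Theorem \ref{kostant}(1) contributes to this part exactly when
\[
r_p=l+p+\alpha_{r_p},\qquad p=1,\dots,a.
\]
In particular $r_a=k+\alpha_{r_a}$. Since $\alpha_r=0$ for $r>k$, this forces $r_a=k$. Then $r_p\le k-(a-p)=l+p$, so $r_p=l+p$ and $\alpha_{l+p}=0$ for all $p$. The summand thus has degree $al$ in $\xi$, i.e., $s=0$.

Moreover, $\alpha$ has at most $l$ rows, and the highest weight of the summand for $GL(M)$ is $(\alpha_1+a,\dots,\alpha_l+a,0,\dots,0)$. So every $GL(M)$-type of $K$ has at most $l$ rows. For $\la\neq\emptyset$, the $GL(M)$-type in (\ref{Phi}) has more than $l$ rows. Now (G2) follows from (\ref{frob}).
\end{proof}

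\begin{prop}
\label{base}
The weight $\mu^\circ$ is good.
\end{prop}

\begin{proof}
It remains to pass from polynomial to holomorphic sections. We use the Fischer inner product on $\bbC[x,y]$, for which multiplication by each variable is adjoint to the corresponding derivative. It is invariant under the unitary group of $A\oplus M$.

Let $s>0$. The operator $\Delta$ preserves the finite-dimensional space of elements of $\bbC[x]\otimes\Phi_s$ of degree $d$ in $x$. Its kernel there is isomorphic to the cohomology, which is zero by Lemma \ref{poly}. Its eigenvalues are nonnegative integers, so $\Delta\ge1$. If $f_d$ lies in this space and $Df_d=0$, then $g_{d+1}=D^*\Delta^{-1}f_d$ has degree $d+1$ and satisfies
\[
Dg_{d+1}=f_d,\qquad \|g_{d+1}\|^2=\langle f_d,\Delta^{-1}f_d\rangle\le\|f_d\|^2 .
\]
For a homogeneous polynomial $h$ of degree $d$ in $N=km$ variables, the mean of $|h|^2$ over the unit sphere is $\|h\|^2(N-1)!/(N+d-1)!$. So this mean is no larger for $g_{d+1}$ than for $f_d$, and hence
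\begin{equation}
\label{est}
\int_{U_r}|g_{d+1}|^2\le r^2\int_{U_r}|f_d|^2,\qquad 0<r<\infty .
\end{equation}

Now let $f=\sum f_d$ be the Taylor expansion of a section of $C_s$ over $U_R$ with $Df=0$. Then $Df_d=0$ for every $d$. Homogeneous polynomials of different degrees are orthogonal in $L^2(U_r)$. So by (\ref{est}), $g=\sum g_{d+1}$ converges in $L^2(U_r)$ for all $r<R$, and therefore locally uniformly on $U_R$. Thus $g$ is holomorphic and $Dg=f$.
\end{proof}

\section{Translation to the other infinitesimal characters}
\label{sec:transl}

Let $\mu$ again be arbitrary, and let $t$ be an integer such that $t$ and $t+1$ occur in $\mu$ with different multiplicities (one of which may be zero). Define $\tilde\mu$ by interchanging the values $t$ and $t+1$ throughout $\mu$ and reordering. For $\nu\in\Orb$ define $\tilde\nu$ in the same way, reordering on each side of the bar. At most one of $t$ and $t+1$ is among the $c_r$, so the relative order of the non-repeated values does not change. Hence $\nu\mapsto\tilde\nu$ is a bijection between the sets $\Orb$ for $\mu$ and for $\tilde\mu$ which preserves lengths and arrows.

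\begin{ex}
Starting from Example \ref{weyl} and taking $t=1$, we get $\tilde\mu=(2110)$. The Dirac--Weyl operator will be turned into the wave operator $\cO(21|10)\to\cO(10|21)$, of order two. Taking $t=2$ and then $t=1$, we get instead the weight $(3320)$, which has the same singularity set as $(2210)$, and an operator $\cO(32|30)\to\cO(30|32)$ of order two.
\end{ex}

Let $e\in\{1,2\}$ be the absolute value of the difference of the two multiplicities. Put $V=\bigwedge^e\bbC^n$ if $t$ occurs more often than $t+1$, and $V=(\bigwedge^e\bbC^n)^*$ otherwise. For a $\frg$-module or a sheaf of $\frg$-modules $X$, let $TX$ be the generalized $\chi_{\tilde\mu}$-eigenspace of $Z(\frg)$ in $V^*\otimes X$.

\begin{lem}
\label{transl}
For $\nu\in\Orb$, the sheaf $T\cO(\nu)$ is a direct summand of $V^*\otimes\cO(\nu)$ isomorphic to $\cO(\tilde\nu)$. The inclusion of $\cO(\tilde\nu)$ and the projection onto it are invariant differential operators.
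\end{lem}

\begin{proof}
Suppose that $t$ occurs more often than $t+1$. The other case is the same, with entries lowered instead of raised. By Pieri's formula, the sheaf $\cF=V^*\otimes\cO(\nu)\cong\cO_\frp(V^*\otimes F_{\nu-\rho})$ has a filtration by homogeneous subbundles with quotients $\cO(\nu+\eps)$. Here $\eps$ runs once over the vectors in $\{0,1\}^n$ with $e$ ones for which $\nu+\eps$ is admissible.

For any integer $u$, adding $\eps$ decreases the number of entries $\le u$ by the number of entries raised from $u$ to $u+1$. So $\nu+\eps$ is a rearrangement of $\tilde\mu$ exactly when all the raised entries were equal to $t$. If $t+1$ does not occur in $\nu$, this means raising every $t$. Otherwise $t$ occurs on both sides of the bar, $t+1$ occurs on one side, and admissibility forces us to raise the $t$ on the other side. In each case exactly one quotient $\cF_i/\cF_{i-1}$ has character $\chi_{\tilde\mu}$, and it is $\cO(\tilde\nu)$.

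The product of the ideals $\ker\chi_{\nu+\eps}$ kills $\cF$. By the Chinese remainder theorem, $\cF$ is the direct sum of its generalized eigenspaces, and the projection onto $T\cO(\nu)$ is given by some $z\in Z(\frg)$, which acts as an invariant differential operator. This projection kills $\cF_{i-1}$, maps $\cF$ into $\cF_i$, and induces the identity on $\cF_i/\cF_{i-1}$. So it induces the required operators $\cF_i/\cF_{i-1}\to\cF\to\cF_i/\cF_{i-1}$.
\end{proof}

\begin{prop}
\label{step}
If $\mu$ is good, then so is $\tilde\mu$.
\end{prop}

\begin{proof}
The operators $1\otimes D_s$ commute with $Z(\frg)$, so $TC_\bullet$ is a direct summand of the complex $V^*\otimes C_\bullet$. By Lemma \ref{transl}, it is a complex of invariant differential operators with the terms required for $\tilde\mu$. If we forget the action of $\frg$, then $V^*\otimes C_\bullet$ is a direct sum of copies of $C_\bullet$. This gives (G1).

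Lemma \ref{transl}, applied to $\tilde\mu$, says that the generalized $\chi_\mu$-eigenspace in $V\otimes\cP(\tilde\sigma)$ is $\cP(\sigma)$. So for $\nu,\sigma\in\Orb$ and any submodule $X\subset\cP(\nu)$,
\begin{align*}
\Hom_\frg(TX,\cP(\tilde\sigma))&=\Hom_\frg(V^*\otimes X,\cP(\tilde\sigma))\\
&=\Hom_\frg(X,V\otimes\cP(\tilde\sigma))=\Hom_\frg(X,\cP(\sigma)).
\end{align*}
Also, $T$ preserves kernels and images of maps between such modules. Taking $X=K$ gives (G2). Taking $\sigma=\nu$ shows that $TX\ne0$ whenever $X\ne0$. Applied to the images of the components of $D_s$, this gives (G3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The weights $\mu$ and $\mu^\circ$ have equally many repeated values, and equally many non-repeated ones. So some finitely supported permutation of $\bbZ$ takes the multiset of values of $\mu^\circ$ to that of $\mu$. It is a product of transpositions $(t,\,t+1)$. Each of these either leaves the current multiset unchanged or is a step covered by Proposition \ref{step}. By Proposition \ref{base}, $\mu$ is therefore good.

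(1) The first assertion is (G1). It gives exactness on the stalks at the origin, and then on all stalks by $G$-invariance.

(3) An invariant operator $\cO(\nu)\to\cO(\sigma)$ commutes with $\fru^-$, so it has constant coefficients. It commutes with $H$, so by (\ref{H}) it is homogeneous of order $\sum_{i\le k}(\nu_i-\sigma_i)$. For an arrow this number is $c_r-c_{r+1}$. Together with (G3), this proves (3).

(2) By (3), $D_0$ is zero or homogeneous of positive order. So $K$ contains the constants, and it contains the Taylor polynomials of every section in $\ker D_0$. This proves density, and shows that $K$ has a lowest weight vector of weight $-\nu_0+\rho$.

Suppose that $K'$ is a nonzero proper submodule of $K$. By differentiation, $K'$ contains a nonzero constant, and hence all constants. So the lowest nonzero graded piece of $K/K'$ has degree $d>0$. Let $F_{\sigma-\rho}$ be an irreducible $L$-quotient of this piece. Since $\fru$ raises the degree, the projection $K\to F_{\sigma-\rho}$ is a map of $\frp$-modules. By (\ref{frob}), it gives a nonzero $\frg$-map $K\to\cP(\sigma)$. Then $\chi_\sigma=\chi_\mu$, so $\sigma\in\Orb$, while $\sigma\ne\nu_0$ by (\ref{H}) because $d>0$. This contradicts (G2). Hence $K$ is irreducible.
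\end{proof}

\end{document}
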